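\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Dv}{D^\vee_\Delta}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\GL}{GL}
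\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title[The generalized Montr\'eal functor on supercuspidals]{The Generalized Montr\'eal Functor Vanishes on Supercuspidal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over $\Q_p$ with connected center, and let $\Dv$ be Z\'abr\'adi's functor from smooth mod $p$ representations to multivariable \'etale $(\varphi,\Gamma)$-modules. We show that if the Dynkin diagram of $G$ has an edge, then $\Dv$ vanishes on every irreducible admissible supercuspidal representation of $G$. For $\GL_n(\Q_p)$ with $n\geq 3$, this settles a question left open by Jakov\'ac and Z\'abr\'adi, and gives the rank of $\Dv$ on every absolutely irreducible admissible representation. We also determine which external products of absolutely irreducible Galois representations arise from smooth representations of a Borel subgroup. The proof uses the multiplicity of $F$-holonomic modules.
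\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite field of characteristic $p$, and let $G$ be the group of $\Q_p$-points of a split connected reductive group over $\Z_p$ with connected center. Choose a Borel subgroup $B=TN$, with simple roots $\Delta$, and set $R=k[[X_\alpha\,|\,\alpha\in\Delta]]$. The \textit{ring of partial Frobenius operators} is the skew polynomial ring
\[
\FF_\Delta:=R[F_\alpha\,|\,\alpha\in\Delta],\qquad F_\alpha X_\alpha=X_\alpha^pF_\alpha,\qquad F_\alpha X_\beta=X_\beta F_\alpha\quad(\beta\neq\alpha),
\]
in which the $F_\alpha$ commute with $k$ and with each other.

Representations of $B$ give modules over this ring. Let $N_0=N(\Z_p)$, let $u_\gamma$ be the root homomorphisms of a Chevalley system, and let $H_0\subseteq N_0$ be the product of the groups $u_\gamma(\Z_p)$ over the positive roots $\gamma\notin\Delta$. We identify $k[[N_0/H_0]]$ with $R$ by $u_\alpha(1)=1+X_\alpha$. Since the center is connected, there are cocharacters $\lambda_\alpha$ with $\langle\beta,\lambda_\alpha\rangle=\delta_{\alpha\beta}$ for $\alpha,\beta\in\Delta$. Let $t_\alpha=\lambda_\alpha(p)$. If $\pi$ is a smooth representation of $B$ and $t$ is a product of the $t_\alpha$, put
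\[
F_tw=\sum_{h\in H_0/tH_0t^{-1}}htw\qquad(w\in\pi^{H_0}).
\]
Then $F_tF_{t'}=F_{tt'}$, and $F_\alpha=F_{t_\alpha}$ makes $\pi^{H_0}$ an $\FF_\Delta$-module. Any $\FF_\Delta$-module $M$ has one \textit{structure morphism} for each simple root,
\[
\theta_\alpha:\varphi_\alpha^*M=R\otimes_{\varphi_\alpha,R}M\to M,\qquad r\otimes w\mapsto rF_\alpha w,
\]
where $\varphi_\alpha$ sends $X_\alpha$ to $X_\alpha^p$ and fixes the other variables.

\begin{dfn}[Z\'abr\'adi \cite{zab}]
Let $\mM(\pi)$ be the set of finitely generated $\FF_\Delta$-submodules of $\pi^{H_0}$ that are stable under $T(\Z_p)$ and Artinian over $R$. For $M\in\mM(\pi)$, let $D(M)=M^\vee[1/X_\Delta]$, where $X_\Delta=\prod_\alpha X_\alpha$. The \textit{generalized Montr\'eal functor} is
\[
\Dv(\pi)=\varprojlim_{M\in\mM(\pi)}D(M).
\]
\end{dfn}

This construction extends Colmez's functor \cite{colmez}, which realizes the mod $p$ local Langlands correspondence for $\GL_2(\Q_p)$. It is modeled on a one-variable extension due to Breuil \cite{breuil}.

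\begin{ex}\label{gl2}
Let $G=\GL_2(\Q_p)$, so that $\FF_\Delta=k[[X]][F]$.
\begin{enumerate}[(i)]
\item A principal series contains a twist of the module $C^\infty(\Z_p)$ of locally constant $k$-valued functions. Its structure morphism is bijective, and $D(M)$ has rank $1$.
\item A supercuspidal representation contains a module $M_{\mathrm{sc}}$ generated by two vectors $v,v'$ killed by $X$. For some $0\leq r\leq p-1$, we have $X^rFv\in k^\times v'$ and $X^{p-1-r}Fv'\in k^\times v$. Here the structure morphism has a kernel of length $p-1$, and $D(M_{\mathrm{sc}})$ has rank $2$.
\end{enumerate}
For $\GL_3(\Q_p)$, parabolic induction produces the external product $M_{\mathrm{sc}}\otimes C^\infty(\Z_p)$. We will see in Example \ref{scsc} that no representation produces $M_{\mathrm{sc}}\otimes M_{\mathrm{sc}}$.
\end{ex}

The basic properties of $\Dv$ were established by Z\'abr\'adi \cite{zab,zabgal}. Write $\mG=\Gal(\overline{\Q}_p/\Q_p)$.

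\begin{theorem*}[Z\'abr\'adi; 2018]\phantom{.}
\begin{enumerate}[(i)]
\item For $M\in\mM(\pi)$, each $\theta_\alpha^\vee:D(M)\to\varphi_\alpha^*D(M)$ is bijective. The inverses of these maps and the action of the groups $\lambda_\alpha(\Z_p^\times)$ make $D(M)$ an \'etale $(\varphi_\Delta,\Gamma_\Delta)$-module. The category of such modules is equivalent to that of continuous finite-dimensional representations of $\mG^\Delta$.
\item If $P\supseteq B$ is a parabolic subgroup with Levi factor $L$, and $\sigma$ is a smooth representation of $L$, then $\Dv(\Ind_{\overline P}^G\sigma)$ is the completed base change of $D^\vee_{\Delta_L}(\sigma)$ to $R[1/X_\Delta]$. For a product of two groups, the functor takes external tensor products to completed external tensor products.
\item $\Dv$ is exact on finite length representations whose composition factors are subquotients of principal series.
\end{enumerate}
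\end{theorem*}

For $\GL_n(\Q_p)$, Jakov\'ac and Z\'abr\'adi \cite{jz} went on to prove finiteness and irreducibility theorems for $\Dv$, along with partial results on its essential image. By Herzig's classification \cite{herzig} and the theorem above, what remains to be computed is its value on supercuspidal representations. They point out \cite[\S1.3]{jz} that for $n\geq3$, it is unknown whether any supercuspidal $\pi$ has $\Dv(\pi)\neq0$. We will prove that none does.

Call two distinct simple roots \textit{adjacent} if they are joined in the Dynkin diagram, and call $I\subseteq\Delta$ \textit{independent} if it contains no adjacent pair. Let $P_I$ be the standard parabolic subgroup whose Levi factor $L_I$ has simple roots $I$.

\begin{theorem*}\textbf{\ref{vanishing}}
Let $\pi$ be an admissible representation of $G$ with $\Dv(\pi)\neq0$. There exist an independent set $I$, an irreducible admissible representation $\tau$ of $L_I$, and a nonzero map $\Ind_{\overline P_I}^G\tau\to\pi$. In particular, if the Dynkin diagram has an edge, then $\Dv$ vanishes on every admissible representation all of whose irreducible subrepresentations are supercuspidal.
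\end{theorem*}

There is no restriction on $p$ and no genericity hypothesis. The obstruction already appears for representations of $B$, where we can describe it exactly. Say that a representation $V$ of $\mG^\Delta$ \textit{occurs} in $\pi$ if its $(\varphi_\Delta,\Gamma_\Delta)$-module is a quotient of $D(M)$ for some $M\in\mM(\pi)$.

\begin{theorem*}\textbf{\ref{image}}
For each $\alpha\in\Delta$, let $V_\alpha$ be an absolutely irreducible representation of $\mG$. The product $\boxtimes_\alpha V_\alpha$ occurs in some smooth representation of $B$ if and only if $\{\alpha\,|\,\dim V_\alpha\geq2\}$ is independent.
\end{theorem*}

Both results come from one statement about structure morphisms. Call an $\FF_\Delta$-module \textit{nil} if each of its elements is killed by a power of $\prod_\alpha F_\alpha$.

\begin{theorem*}\textbf{\ref{main}}
Let $\pi$ be a smooth representation of $B$, and let $M_0\subseteq\pi^{H_0}$ be an $\FF_\Delta$-submodule that is Artinian over $R$ and not nil. There exist a nonzero submodule $M\subseteq M_0$ and an independent set $I$ such that, for all $\alpha\notin I$, the structure morphism $\theta_\alpha$ of $M$ is bijective and $X_\alpha^{p-1}F_\alpha$ acts bijectively on $M^{N_0}$.
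\end{theorem*}

The approach is taken from Lewis's theory of $F$-holonomic modules \cite{lewis}. She studies Frobenius modules whose structure morphism has kernel and cokernel of finite length, and shows that they carry an additive multiplicity, which can be negative. In Section 2, we use this multiplicity to select one-variable modules that are extremal within a given family. Operators attached to the other roots are then forced to act either injectively or with nil image on such a module. In Section 3, we prove a commutation relation for adjacent roots. In Section 4, we show that this relation contradicts injectivity unless one of the two structure morphisms is bijective.

\begin{remark}
The ring $k[[X]][F]$ was brought into representation theory by Emerton \cite{emertoncoh}, and Schraen \cite{schraen} used Euler characteristics over similar rings for $\GL_2$ over quadratic extensions of $\Q_p$. Our extremal modules play the role of Colmez's minimal lattice $D^\natural$ \cite{colmezmir}.
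\end{remark}

\begin{remark}
Breuil, Herzig, Hu, Morra, and Schraen \cite{bhhms} conjecture that Breuil's functor, applied to a representation of $\GL_n(\Q_p)$ attached to $\rho$ by global methods, gives $\bigotimes_{i=1}^{n-1}\bigwedge^i\rho$ up to twist and multiplicity. Corollary \ref{exterior} shows that the corresponding statement for $\Dv$ and the external product is false. We prove nothing about Breuil's functor itself.
\end{remark}

\begin{conventions}
Modules are left modules, representations have coefficients in $k$, and $M^\vee=\Hom_k(M,k)$. We write $M[X]$ for the kernel of $X$ on $M$, and $\ell$ for length. We set $0^0=1$. The opposite of a parabolic subgroup $P$ is $\overline P$. An irreducible admissible representation is \textit{supercuspidal} if it is not a subquotient of any $\Ind_{\overline P}^G\tau$ with $P\neq G$ and $\tau$ irreducible admissible.
\end{conventions}

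\section{Holonomic modules in one variable}

In this section, $A=k[[X]]$, $\varphi(X)=X^p$, and $\FF=A[F]$ with $Fa=\varphi(a)F$. The functor $\mF(W)=A\otimes_{\varphi,A}W$ is exact and multiplies lengths by $p$. An $\FF$-module $W$ has a structure morphism $\theta_W:\mF(W)\to W$, and is called \textit{unit} if $\theta_W$ is bijective. The next definition adapts \cite[Section 6]{lewis} to the ring $A$.

\begin{dfn}
A finitely generated $\FF$-module $W$ is \textit{$F$-holonomic} if $\Ker(\theta_W)$ and $\Coker(\theta_W)$ have finite length. Its \textit{multiplicity} is
\[
e(W)=\ell(\Coker(\theta_W))-\ell(\Ker(\theta_W)).
\]
\end{dfn}

\begin{lem}\label{additive}
If $W$ is $F$-holonomic and $W_0$ is a finite-dimensional submodule, then $W/W_0$ is $F$-holonomic, and
\[
e(W/W_0)=e(W)+(p-1)\dim_kW_0.
\]
\end{lem}
\begin{proof}
We have $e(W_0)=\ell(W_0)-\ell(\mF(W_0))=(1-p)\dim_kW_0$. Now apply the snake lemma to the structure morphisms of $W_0$, $W$, and $W/W_0$.
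\end{proof}

An Artinian $A$-module is the direct sum of $(k((X))/A)^r$ and a module of finite length. We call $r$ its \textit{corank}. Corank is additive in exact sequences and is preserved by $\mF$.

\begin{dfn}
An $\FF$-module $W$ is \textit{recurrent} if it is cyclic over $\FF$, Artinian over $A$, and $\theta_W$ is surjective.
\end{dfn}

\begin{lem}\label{recurrent}\phantom{.}
\begin{enumerate}[(i)]
\item Quotients of recurrent modules are recurrent. A recurrent module killed by a power of $F$ is zero.
\item A recurrent module $W$ is $F$-holonomic, with $e(W)\leq0$.
\item If $\FF v$ is Artinian over $A$, then $\FF F^mv$ is recurrent for $m\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) All three conditions pass to quotients, and surjectivity of $\theta_W$ gives $W=AF^mW$ for every $m$.

(ii) The map $\theta_W$ is a surjection between Artinian modules of the same corank, so its kernel has finite length.

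(iii) The modules $W_m=\FF F^mv$ form a descending chain, which must stabilize. The image of $\theta_{W_m}$ is $W_{m+1}$.
\end{proof}

\begin{dfn}
Let $\mC$ be a family of $\FF$-modules. A member $W$ is \textit{extremal} if every $\FF$-linear surjection from $W$ onto a member of $\mC$ is bijective.
\end{dfn}

\begin{theorem}\label{extremal}
Every nonempty family of recurrent modules has an extremal member.
\end{theorem}
\begin{proof}
Among the members of least corank, choose $W$ with the largest multiplicity. This is possible by Lemma \ref{recurrent}(ii). Suppose that $W/W_0$ is isomorphic to a member. Then $W_0$ has corank $0$, so it is finite-dimensional. Since $e(W/W_0)\leq e(W)$, Lemma \ref{additive} gives $W_0=0$.
\end{proof}

We also need a way to produce unit modules. Let
\[
U=X^{p-1}F=\sum_{x=0}^{p-1}(1+X)^xF.
\]
Since $XU=FX$, the operator $U$ preserves $W[X]$ for every $\FF$-module $W$.

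\begin{lem}\label{unit}
Let $E\subseteq W[X]$ be a subspace on which $U$ acts bijectively. Then $\FF E$ is unit, and $(\FF E)[X]=E$.
\end{lem}
\begin{proof}
Let $E_m=AF^mE$. It is the image of the map
\[
\mF^m(E)=A/(X^{p^m})\otimes_kE\to W,\qquad a\otimes w\mapsto aF^mw.
\]
On the socle $X^{p^m-1}\otimes E$, this map is given by $X^{p^m-1}F^m=U^m$. It is therefore injective, and $E_m[X]=U^mE=E$. It follows that $\theta_W$ maps $\mF(E_m)$ bijectively onto $E_{m+1}$. Finally, $E=UE$ gives $E_m\subseteq E_{m+1}$, so $\FF E$ is the increasing union of the $E_m$.
\end{proof}

\section{Comparing adjacent roots}

For this section and the next, fix a smooth representation $\pi$ of $B$. We write $\FF_\alpha=k[[X_\alpha]][F_\alpha]$ and $U_\alpha=X_\alpha^{p-1}F_\alpha$. Distinct subrings $\FF_\alpha$ commute with one another. Their actions on $\pi^{H_0}$ are subject to two further constraints, the first of which concerns kernels.

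\begin{lem}\label{kernels}
For every $\alpha\in\Delta$ and $m\geq0$, there is an $m'$ such that, for all $w\in\pi^{H_0}$,
\[
F_\alpha^mw=0\quad\Longrightarrow\quad\Big(\prod_{\gamma\in\Delta\setminus\{\alpha\}}F_\gamma\Big)^{m'}w=0.
\]
\end{lem}
\begin{proof}
Let $t=t_\alpha^m$ and $s=(\prod_{\gamma\neq\alpha}t_\gamma)^{m'}$. Every positive root that is not simple involves a simple root other than $\alpha$. Hence $t^{-1}H_0t\subseteq s^{-1}H_0s$ for $m'\gg0$. Now
\[
t^{-1}F_tw=\sum_{h\in t^{-1}H_0t/H_0}hw,
\]
and likewise for $s$. So $s^{-1}F_sw$ is a sum of translates of $t^{-1}F_tw$.
\end{proof}

For the second constraint, fix adjacent roots $\alpha$ and $\beta$. For $i\geq0$, define
\[
S_i=\sum_{a=0}^{p-1}a^i\,u_\alpha(a)F_\alpha\in\FF_\alpha.
\]
Note that $S_0=U_\alpha$ and $S_0-S_{p-1}=F_\alpha$.

Let $\Lambda=u_\alpha(\Z_p)H_0$. This is a normal subgroup of $N_0$, and $\pi^\Lambda=\pi^{H_0}[X_\alpha]$. The positive root subgroups other than those of $\alpha$, $\beta$, and $\alpha+\beta$ generate a normal subgroup of $N$. The quotient is a Heisenberg group whose structure constant is $\pm1$, because $\alpha-\beta$ is not a root. The image of $\Lambda$ in this quotient is the abelian group $u_\alpha(\Z_p)u_{\alpha+\beta}(\Z_p)$. Reducing its two coordinates mod $p$, and changing the sign of the second if necessary, we get homomorphisms $x,z:\Lambda\to\F_p$ with the following properties, for $u\in\Lambda$ and $y\in\Z$.
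\begin{itemize}
\item Both $x$ and $z$ vanish on $\Lambda_\alpha:=t_\alpha\Lambda t_\alpha^{-1}$, and $x$ vanishes on $H_0$.
\item $x(t_\beta ut_\beta^{-1})=x(u)$ and $z(t_\beta ut_\beta^{-1})=0$.
\item $z(u_\beta(y)\,u\,u_\beta(y)^{-1})=z(u)+y\,x(u)$.
\end{itemize}
For $w\in\pi^\Lambda$, we have the formula on the left below, and we define $Q_i$ by the formula on the right:
\[
S_iw=\sum_{u\in\Lambda/\Lambda_\alpha}x(u)^i\,ut_\alpha w,\qquad
Q_iw=\sum_{u\in\Lambda/\Lambda_\alpha}z(u)^i\,ut_\alpha w.
\]
The linear map $Q_i:\pi^\Lambda\to\pi$ need not take values in $\pi^{H_0}$.

\begin{prop}\label{commutation}
Let $w\in\pi^\Lambda$, and suppose that $S_iw=0$ for $0\leq i<d$. Then for all $y\in\Z$,
\[
Q_d\big(u_\beta(y)F_\beta w\big)=y^d\,S_d\big(u_\beta(y)F_\beta w\big).
\]
\end{prop}
\begin{proof}
Let $f=(z+yx)^d$. The element $u_\beta(y)$ commutes with $t_\alpha$ and normalizes both $\Lambda$ and $\Lambda_\alpha$. Moving it to the left and reindexing, we get
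\[
Q_d\big(u_\beta(y)F_\beta w\big)=u_\beta(y)\sum_{u\in\Lambda/\Lambda_\alpha}f(u)\,ut_\alpha F_\beta w.
\]
Let $h$ run over representatives of $H_0/t_\beta H_0t_\beta^{-1}$. These also represent $\Lambda/t_\beta\Lambda t_\beta^{-1}$, since $t_\beta$ centralizes $u_\alpha(\Z_p)$. Therefore the elements $u\cdot t_\alpha ht_\alpha^{-1}$ and the elements $h\cdot t_\beta ut_\beta^{-1}$ are two systems of representatives for $\Lambda/t_\beta\Lambda_\alpha t_\beta^{-1}$. The values of $f$ on them are $f(u)$ and $(z(h)+y\,x(u))^d$, respectively. Evaluating $\sum_gf(g)\,gt_\alpha t_\beta w$ with each system gives
\begin{align*}
\sum_uf(u)\,ut_\alpha F_\beta w&=\sum_hht_\beta\sum_u\big(z(h)+y\,x(u)\big)^d\,ut_\alpha w\\
&=\sum_hht_\beta\sum_{i=0}^d\binom di z(h)^{d-i}y^i\,S_iw.
\end{align*}
Only the term $i=d$ survives, and it equals $y^dF_\beta S_dw$. The result follows because $S_d$ commutes with $u_\beta(y)F_\beta$.
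\end{proof}

\begin{cor}\label{cutoff}
Let $W\subseteq\pi^\Lambda$ be an $\FF_\beta$-submodule. Suppose that, for some $d\geq1$, the operators $S_0,\ldots,S_{d-1}$ vanish on $W$ and $S_d$ is injective on $W$. If $w\in W$ satisfies $U_\beta w=0$, then $F_\beta w=0$.
\end{cor}
\begin{proof}
Let $J$ be the vector space of functions $g:\F_p\to k$ such that
\[
\sum_{y=0}^{p-1}g(y)\,u_\beta(y)F_\beta w=0.
\]
Applying $Q_d$ to this relation shows that $S_d$ kills $\sum_yy^dg(y)\,u_\beta(y)F_\beta w$. This vector lies in $W$, so it is zero. Hence $J$ is stable under multiplication by $y^d$. The hypothesis $U_\beta w=0$ says that $1\in J$. So $J$ contains $1-y^{d(p-1)}$, which is the indicator function of $0$.
\end{proof}

\begin{ex}\label{scsc}
Let $G=\GL_3(\Q_p)$, and suppose that $M_{\mathrm{sc}}\otimes M_{\mathrm{sc}}$ embeds in $\pi^{H_0}$. Exchanging $v$ and $v'$ in Example \ref{gl2} if necessary, we may assume that $d=p-1-r$ is positive. For $0\leq i<p$, the sum $\sum_aa^i(1+X)^a$ is a unit times $X^{p-1-i}$. So $w=v\otimes v$ satisfies $S_iw=0$ for $i<d$, and also $U_\beta w=0$. Proposition \ref{commutation} gives
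\[
0=Q_dU_\beta w=\sum_{y=0}^{p-1}y^d\,u_\beta(y)F_\beta S_dw\in k^\times(v'\otimes v'),
\]
which is a contradiction.
\end{ex}

\section{Artinian $\FF_\Delta$-modules}

Let $\Phi=\prod_{\gamma\in\Delta}F_\gamma$. For an $\FF_\Delta$-submodule $M\subseteq\pi^{H_0}$, let $M^{\nil}$ be the set of vectors killed by a power of $\Phi$. Each $\Ker(\Phi^m)$ is an $\FF_\Delta$-submodule, and so is $M^{\nil}$. We call a subspace of $M$ \textit{nil} if it lies in $M^{\nil}$. If $W$ is not nil, then neither is $F_\gamma W$ for any $\gamma$.

Suppose that $M$ is Artinian over $R$, and let $\alpha\in\Delta$. For each $j$, the vectors of $M[X_\alpha]$ killed by $X_\gamma^j$ for all $\gamma\neq\alpha$ form a finite-dimensional $U_\alpha$-stable subspace. These subspaces exhaust $M[X_\alpha]$. Fitting's lemma therefore gives a decomposition
\[
M[X_\alpha]=E_\alpha\oplus E_\alpha',
\]
with $U_\alpha$ bijective on $E_\alpha$ and locally nilpotent on $E_\alpha'$. Both summands are stable under $\FF_\gamma$ for $\gamma\neq\alpha$.

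\begin{prop}\label{dichotomy}
Let $M\subseteq\pi^{H_0}$ be an $\FF_\Delta$-submodule that is Artinian over $R$ and not nil. If $\alpha$ and $\beta$ are adjacent, then $E_\alpha$ and $E_\beta$ are not both nil.
\end{prop}
\begin{proof}
Assume that both are nil. Let $\mC$ be the family of recurrent $\FF_\beta$-submodules of $M$ that are not nil. To see that $\mC$ is nonempty, take $v\notin M^{\nil}$. The module $\FF_\beta v$ is killed by a power of each $X_\gamma$ with $\gamma\neq\beta$, so it is Artinian over $k[[X_\beta]]$. By Lemma \ref{recurrent}(iii), $\FF_\beta F_\beta^mv\in\mC$ for $m\gg0$. Theorem \ref{extremal} now provides an extremal member $W$ of $\mC$.

Let $\mathbf{E}$ be the ring generated by the $\FF_\gamma$ with $\gamma\neq\beta$. It commutes with $\FF_\beta$, so $gW$ is recurrent for every $g\in\mathbf{E}$. Let $\Psi\in\mathbf E$ be the product of the $F_\gamma$ with $\gamma\neq\alpha,\beta$, so that $\Phi=F_\alpha F_\beta\Psi$. We claim the following, for any extremal $W$ and any $g\in\mathbf{E}$.
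\begin{enumerate}[(a)]
\item If $gW$ is not nil, then $g$ is injective on $W$, and $gW$ is again extremal.
\item If $gW$ is nil, then $\Psi^mgW=0$ for $m\gg0$.
\end{enumerate}
Statement (a) is the definition of an extremal member. For (b), let $W'=gW$. Since $W'$ is cyclic, it is killed by some $\Phi^m$. The recurrent module $F_\alpha^m\Psi^mW'$ is then killed by $F_\beta^m$, so it is zero by Lemma \ref{recurrent}(i). Lemma \ref{kernels} gives $F_\beta^{m'}\Psi^{m+m'}W'=0$ for some $m'$. A second use of Lemma \ref{recurrent}(i) gives $\Psi^{m+m'}W'=0$, proving (b).

We now replace $W$ three times. By (a), each replacement is extremal. Note that $\Psi$ commutes with $\FF_\alpha$.

First, let $i$ be maximal such that $X_\alpha^iW$ is not nil. By (b), replacing $W$ with $\Psi^mX_\alpha^iW$ for $m\gg0$ arranges that $X_\alpha W=0$.

Second, a generator of $W$ now lies in $E_\alpha\oplus E_\alpha'$. Since $E_\alpha$ is nil, $U_\alpha^jW$ is nil for $j\gg0$. Let $j$ be maximal such that $U_\alpha^jW$ is not nil. Replacing $W$ with $\Psi^mU_\alpha^jW$ arranges that $X_\alpha W=U_\alpha W=0$.

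Third, we now have $S_0W=0$, while $S_{p-1}W=F_\alpha W$ is not nil. Let $d\geq1$ be minimal such that $S_dW$ is not nil. Replacing $W$ with $\Psi^mW$ arranges that $S_iW=0$ for $i<d$. The module $S_dW$ is still not nil, so $S_d$ is injective on $W$ by (a). Thus $W$ satisfies the hypotheses of Corollary \ref{cutoff}.

By (a), every power of $F_\alpha\Psi$ is injective on $W$. Lemma \ref{kernels}, applied to $\beta$, shows that $F_\beta:W\to W$ is injective. This has two consequences. On one hand, every $\Phi^m=(F_\alpha\Psi)^mF_\beta^m$ is injective on $W$, so $W\cap M^{\nil}=0$. On the other hand, Corollary \ref{cutoff} shows that $U_\beta$ is injective on the finite-dimensional space $W[X_\beta]$, so
\[
0\neq W[X_\beta]\subseteq E_\beta\subseteq M^{\nil}.
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\pi$ be a smooth representation of $B$, and let $M_0\subseteq\pi^{H_0}$ be an $\FF_\Delta$-submodule that is Artinian over $R$ and not nil. There exist a nonzero submodule $M\subseteq M_0$ and an independent set $I$ such that, for all $\alpha\notin I$, the structure morphism $\theta_\alpha$ of $M$ is bijective and $U_\alpha$ acts bijectively on $M^{N_0}$.
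\end{theorem}
\begin{proof}
Since $M_0$ is Artinian, we can choose $M$ minimal among its $\FF_\Delta$-submodules that are not nil. Form the spaces $E_\alpha$ for $M$, and let $I=\{\alpha\,|\,E_\alpha\text{ is nil}\}$. This set is independent by Proposition \ref{dichotomy}.

Let $\alpha\notin I$. Then $\FF_\alpha E_\alpha$ is an $\FF_\Delta$-submodule that is not nil, so it equals $M$. By Lemma \ref{unit}, $\theta_\alpha$ is bijective and $M[X_\alpha]=E_\alpha$. In particular, $U_\alpha$ is injective on the finite-dimensional space $M^{N_0}$, which it preserves.
\end{proof}

The following lemma lets us apply this theorem to $\Dv$.

\begin{lem}\label{notnil}
Let $M_1\in\mM(\pi)$, and let $D$ be a nonzero quotient of the $(\varphi_\Delta,\Gamma_\Delta)$-module $D(M_1)$. The image of $M_1^\vee$ in $D$ is the dual of an $\FF_\Delta$-submodule $M_0\subseteq M_1$ that is not nil.
\end{lem}
\begin{proof}
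Let $K$ be the kernel of $M_1^\vee\to D$, and let $M_0\subseteq M_1$ be its annihilator. As $\varphi_\alpha$ is flat, $\theta_\alpha^\vee(K)\subseteq\varphi_\alpha^*K$. Hence $M_0$ is stable under each $F_\alpha$.

View $M_0$ as an Artinian module over $\F_p[[X_\alpha\,|\,\alpha\in\Delta]]$, over which $\Phi$ is a Frobenius action. The theorem of Hartshorne, Speiser, and Lyubeznik \cite[Proposition 4.4]{lyu} says that a locally nilpotent Frobenius action on an Artinian module over a complete Noetherian local ring is nilpotent. So if $M_0$ were nil, then $\Phi^mM_0=0$ for some $m$. But the dual of the structure morphism of $\Phi^m$ is a composite of base changes of the maps $\theta_\alpha^\vee$, and it is therefore bijective on $M_0^\vee[1/X_\Delta]=D\neq0$.
\end{proof}

\section{Galois representations in the image}

For a representation $V$ of $\mG$, let $\mathbb{D}(V)$ be its \'etale $(\varphi,\Gamma)$-module over $k((X))$. Under Z\'abr\'adi's equivalence, $\boxtimes_\alpha V_\alpha$ corresponds to the base change of $\bigotimes_\alpha\mathbb{D}(V_\alpha)$ to $R[1/X_\Delta]$, where the factor indexed by $\alpha$ uses the variable $X_\alpha$.

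Let $\mH=\Gal(\overline{\Q}_p/\Q_p(\mu_{p^\infty}))$. By Fontaine \cite{fontaine}, \'etale $\varphi$-modules over $k((X))$ are equivalent to representations of $\mH$, and $\mathbb{D}(V)$ corresponds to $V|_{\mH}$. If a $\varphi$-module has a $k[[X]]$-lattice $\mathcal{N}$ such that $\varphi$ induces $\varphi^*\mathcal{N}\cong\mathcal{N}$, then the corresponding representation is unramified.

\begin{theorem}\label{image}
For each $\alpha\in\Delta$, let $V_\alpha$ be an absolutely irreducible representation of $\mG$. The product $\boxtimes_\alpha V_\alpha$ occurs in some smooth representation of $B$ if and only if $\{\alpha\,|\,\dim V_\alpha\geq2\}$ is independent.
\end{theorem}
\begin{proof}
Suppose that the product occurs in $\pi$, and let $D$ be its $(\varphi_\Delta,\Gamma_\Delta)$-module. Take $M_0$ as in Lemma \ref{notnil}, and then take $M$ and $I$ as in Theorem \ref{main}. Fix $\alpha\notin I$. We must show that $\dim V_\alpha=1$.

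Let $\fa=(X_\gamma\,|\,\gamma\neq\alpha)$ and $W=\FF_\alpha M^{N_0}$. The module $W$ is nonzero, Artinian, and killed by $\fa$. It is unit over $\FF_\alpha$ by Lemma \ref{unit}, so $W^\vee\cong\varphi^*W^\vee$. Since $\varphi^*$ multiplies the length of the torsion submodule by $p$, the module $W^\vee$ is free over $k[[X_\alpha]]$. Hence $W^\vee[1/X_\alpha]$ corresponds to a nonzero unramified representation of $\mH$.

We compare this with $D_\alpha=\mathbb{D}(V_\alpha)$. Choosing bases of the other factors identifies $D$, as a $\varphi_\alpha$-module, with a direct sum of $r$ copies of the base change of $D_\alpha$. After rescaling these bases, we have
\[
\mL:=M_0^\vee[1/X_\alpha]\ \subseteq\ \mE:=\big(R[1/X_\alpha]\otimes_{k((X_\alpha))}D_\alpha\big)^r.
\]
By the Artin--Rees lemma, $\mL\cap\fa^j\mE\subseteq\fa\mL$ for some $j$. The surjection $\mL\to W^\vee[1/X_\alpha]$ therefore factors through the image $\overline{\mL}$ of $\mL$ in $\mE/\fa^j\mE$. All of these maps are compatible with $\theta_\alpha^\vee$. Now $\mE/\fa^j\mE$ is a finite direct sum of copies of the $\varphi$-module $D_\alpha$. The injection $\theta_\alpha^\vee:\overline{\mL}\to\varphi^*\overline{\mL}$ is bijective by a dimension count, so $\overline{\mL}$ is an \'etale $\varphi$-submodule of this sum. It follows that $V_\alpha|_{\mH}$ has an unramified composition factor.

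By Clifford's theorem, $V_\alpha|_{\mH}$ is semisimple. So $V_\alpha$ contains a nonzero vector fixed by $\Gal(\overline{\Q}_p/\Q_p^{\mathrm{ur}}(\mu_{p^\infty}))$. This subgroup is normal in $\mG$ with abelian quotient. As $V_\alpha$ is absolutely irreducible, it has dimension $1$.

Conversely, suppose that $I=\{\alpha\,|\,\dim V_\alpha\geq2\}$ is independent. For each $\alpha$, Colmez's construction gives a smooth representation $\tau_\alpha$ of $\Q_p\rtimes\Q_p^\times$ and a finitely generated, Artinian, $\Z_p^\times$-stable $\FF$-submodule $M_\alpha\subseteq\tau_\alpha$ with $M_\alpha^\vee[1/X]\cong\mathbb{D}(V_\alpha)$; see \cite{colmezmir,bv}. For $\alpha\notin I$, we may take
\[
M_\alpha=C^\infty(\Z_p)\otimes\chi_\alpha\ \subseteq\ \tau_\alpha=C_c^\infty(\Q_p)\otimes\chi_\alpha
\]
for a character $\chi_\alpha$ of $\Q_p^\times$. Let $N^I$ be the unipotent radical of $P_I$. Since $I$ is independent, $B\cap L_I=T\ltimes\prod_{\alpha\in I}u_\alpha(\Q_p)$ and $H_0\subseteq N^I$. Define
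\[
\pi=C_c^\infty(N^I)\otimes\bigotimes_{\alpha\in I}\tau_\alpha\otimes\bigotimes_{\alpha\notin I}\chi_\alpha.
\]
Here $N^I$ acts only on the first factor, by translation. The group $B\cap L_I$ acts on the first factor by conjugation, and on the factor indexed by $\alpha$ through the root $\alpha$ and, when $\alpha\in I$, the group $u_\alpha(\Q_p)$.

The $H_0$-invariant functions supported on $N^I(\Z_p)$ form a copy of $C^\infty(\Z_p^{\Delta\setminus I})$. The translates appearing in the definition of $F_t$ have disjoint supports, so $F_t$ acts on these functions by the usual dilation. Tensoring this space with the $M_\alpha$ for $\alpha\in I$ and with the $\chi_\alpha$ for $\alpha\notin I$ gives a member of $\mM(\pi)$ isomorphic to $\bigotimes_{\alpha\in\Delta}M_\alpha$. Hence $\boxtimes_\alpha V_\alpha$ occurs in $\pi$.
\end{proof}

\begin{cor}\label{exterior}
Let $G=\GL_n(\Q_p)$ with $n\geq3$, and let $\rho$ be an absolutely irreducible $n$-dimensional representation of $\mG$. No twist of $\boxtimes_{i=1}^{n-1}\bigwedge^i\rho$ by a character occurs in any smooth representation of $B$.
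\end{cor}
\begin{proof}
We may enlarge $k$ so that all composition factors below are absolutely irreducible and inertia acts on $\rho$ through distinct characters $\psi,\psi^p,\ldots,\psi^{p^{n-1}}$. Since $n\geq3$, we have $\psi^{1+p}\neq\psi^{p+p^2}$. The eigenspaces for the conjugates of $\psi^{1+p}$ therefore form a nonzero direct summand of $\bigwedge^2\rho$ with no composition factor of dimension $1$. So the product has a quotient $\boxtimes_iV_i$ with every $V_i$ absolutely irreducible, $\dim V_1=n$, and $\dim V_2\geq2$. Theorem \ref{image} excludes this quotient.
\end{proof}

\section{The functor on irreducible representations}

We will use Emerton's ordinary parts \cite{emertonord}. Let $Z_I$ be the center of $L_I$, and let $Z_I^+$ be the monoid of $t\in Z_I$ with $tN^I(\Z_p)t^{-1}\subseteq N^I(\Z_p)$. It acts on $\pi^{N^I(\Z_p)}$ by the Hecke operators $w\mapsto\sum_uutw$, with $u$ running over $N^I(\Z_p)/tN^I(\Z_p)t^{-1}$. By definition, $\Ord_{P_I}(\pi)$ is the space of $Z_I$-finite vectors in
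\[
\Hom_{k[Z_I^+]}\big(k[Z_I],\pi^{N^I(\Z_p)}\big).
\]
The functor $\Ord_{P_I}$ preserves admissibility, and on admissible representations it is right adjoint to $\Ind_{\overline P_I}^G$ \cite[Theorems 3.3.3 and 4.4.6]{emertonord}.

\begin{theorem}\label{vanishing}
Let $\pi$ be an admissible representation of $G$ with $\Dv(\pi)\neq0$. There exist an independent set $I$, an irreducible admissible representation $\tau$ of $L_I$, and a nonzero map $\Ind_{\overline P_I}^G\tau\to\pi$. In particular, if the Dynkin diagram has an edge, then $\Dv$ vanishes on every admissible representation all of whose irreducible subrepresentations are supercuspidal.
\end{theorem}
\begin{proof}
Some $D(M_1)$ is nonzero. By Lemma \ref{notnil} and Theorem \ref{main}, there are an independent set $I$ and a nonzero finite-dimensional space $E\subseteq\pi^{N_0}$ on which $U_\alpha$ is bijective for every $\alpha\notin I$.

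Let $Z$ be the center of $G$, and let $E'$ be the span of $Z\cdot T(\Z_p)\cdot E$. It is finite-dimensional because $\pi$ is admissible. The groups $Z$ and $T(\Z_p)$ commute with the $U_\alpha$ on $\pi^{N_0}$, so each $U_\alpha$ with $\alpha\notin I$ is surjective, and hence bijective, on $E'$.

For $\alpha\notin I$, the element $t_\alpha$ centralizes $L_I$, so its Hecke operator restricts to $U_\alpha$ on $\pi^{N_0}$. The monoid $Z_I^+$ is generated by these $t_\alpha$ together with $Z$ and $Z_I\cap T(\Z_p)$. Its action on $E'$ therefore extends to $Z_I$, and this embeds $E'$ in $\Ord_{P_I}(\pi)$.

A nonzero admissible representation in characteristic $p$ has an irreducible subrepresentation. Take one, say $\tau\subseteq\Ord_{P_I}(\pi)$. Adjunction gives the required map. If the Dynkin diagram has an edge, then $I\neq\Delta$, and an irreducible subrepresentation of the image of this map is not supercuspidal.
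\end{proof}

\begin{remark}
Z\'abr\'adi also allows coefficients in $\mathcal{O}/\varpi^h$, where $\mathcal{O}$ is a ring of $p$-adic integers with residue field $k$. Theorem \ref{vanishing} holds in that setting too. If $D(M)\neq0$, then $M$, being finitely generated, contains some $v\notin M^{\nil}$. Choose $i$ maximal with $\varpi^iv\notin M^{\nil}$. For $m\gg0$, the vector $\Phi^m\varpi^iv$ shows that $M[\varpi]$ is not nil, and the proof applies to $\pi[\varpi]$.
\end{remark}

Now let $G=\GL_n(\Q_p)$. By Herzig's classification \cite{herzig}, after enlarging $k$, every absolutely irreducible admissible representation has the form
\[
\pi=\Ind_{\overline P}^G(\sigma_1\otimes\cdots\otimes\sigma_r).
\]
Each $\sigma_i$ is a representation of some $\GL_{n_i}(\Q_p)$, and is either supercuspidal with $n_i\geq2$ or a twist of a generalized Steinberg representation. We count the characters of $\GL_1(\Q_p)$ as twists of its Steinberg representation.

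\begin{cor}\label{ranks}
With $\pi$ as above, $\Dv(\pi)\neq0$ if and only if every $\sigma_i$ is either a twist of the Steinberg representation or a supercuspidal representation of $\GL_2(\Q_p)$. In that case, $\Dv(\pi)$ has rank $2^s$, where $s$ is the number of factors of the second kind.
\end{cor}
\begin{proof}
By part (ii) of Z\'abr\'adi's theorem, it is enough to treat $r=1$. A supercuspidal representation gives rank $2$ if $n=2$, by Colmez's theorem, and gives $0$ if $n\geq3$, by Theorem \ref{vanishing}. Again by part (ii), $\Ind_{\overline Q}^G1$ gives rank $1$ if $Q=B$ and $0$ if $Q\supsetneq B$. By part (iii), the Steinberg representation then gives rank $1$, and the other generalized Steinberg representations give $0$.
\end{proof}

\begin{ex}
Let $G=\GL_3(\Q_p)$, let $\sigma$ be an absolutely irreducible supercuspidal representation of $\GL_2(\Q_p)$, and let $\chi$ be a character. The representations induced from $\sigma\otimes\chi$ and from $\chi\otimes\sigma$ give rank $2$. All other absolutely irreducible admissible representations give rank $0$ or $1$. By comparison, $\rho\boxtimes\bigwedge^2\rho$ has dimension $9$.
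\end{ex}

\begin{ex}
Let $G=\GL_4(\Q_p)$, with simple roots $\alpha_1,\alpha_2,\alpha_3$, and let $\pi$ be induced from $\sigma\otimes\sigma$. Up to twists, $\mM(\pi)$ contains $M_{\mathrm{sc}}\otimes C^\infty(\Z_p)\otimes M_{\mathrm{sc}}$, and $\Dv(\pi)$ has rank $4$. Both $U_{\alpha_1}$ and $U_{\alpha_3}$ act nilpotently on the $N_0$-invariants of this module, although the module is not nil. So the adjacency hypothesis in Proposition \ref{dichotomy} is necessary.
\end{ex}

\end{document}
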